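\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[Spectral theory and cyclic Laplace chains]{Spectral theory and cyclic Laplace chains of periodic semi-discrete hyperbolic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathbb{I}}
\begin{document}
\begin{abstract}
Oblomkov and Penskoi described the Floquet solutions and the Laplace transformations of generic algebro-geometric 2D semi-discrete hyperbolic Schr\"odinger operators. We extend this description to spectral curves of infinite genus with arbitrary singularities. We prove that a cyclic Laplace chain of periodic operators is algebro-geometric unless a certain gauge invariant $\kappa(y)$ vanishes identically, and that this exception really occurs. For each $\kappa\not\equiv0$ we decide whether the operators with a Baker-Akhiezer Floquet solution of finite genus are dense. Whenever they are, the operators with a cyclic Laplace chain are already dense.
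\end{abstract}

\maketitle

\section{Introduction}

A semi-discrete hyperbolic Schr\"odinger operator
\begin{equation}\label{gen}
(L\psi)_n=a_n(y)\psi_n+b_n(y)\psi'_n+c_n(y)\psi_{n+1}+d_n(y)\psi'_{n+1}
\end{equation}
is, up to a factor, the product of a differential and a difference operator plus a potential $w_n(y)$. Interchanging the factors, as Laplace did in the continuous case, gives a new operator $\tilde L$. Chains $L_{k+1}=\tilde L_k$ are governed by a semi-discrete 2D Toda lattice, see Adler and Startsev~\cite{AS}, Oblomkov and Penskoi~\cite{OP}, and Smirnov~\cite{Sm}. For periodic elliptic operators with positive potentials, Novikov and Veselov~\cite{NV} proved that cyclic chains are algebro-geometric.

The spectral theory of operators~(\ref{gen}) of period $N$ in $n$ and periodic in $y$ was constructed in~\cite{OP}. There the invariant $I=b_1\cdots b_N/(d_1\cdots d_N)$ is constant, and the operator is {\em generic} and {\em algebro-geometric}, i.e.\ its spectral curve has finitely many branch points. Under these hypotheses the Floquet solution is a Baker-Akhiezer function with a pole divisor $\cD$ and an essential singularity at a point $Q$ \cite[Theorem~2]{OP}. The spectral data determine the operator \cite[Theorem~3]{OP}, and the Laplace transformation replaces $\cD$ by $\cD+P_1^--Q$ \cite[Theorem~6]{OP}. Curves of infinite genus are left aside, the size of the algebro-geometric class is not determined, and cyclic chains are studied only for fully discrete operators.

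We take up these three questions. The answers depend on
$$
\kappa(y)=w_1(y)+\dots+w_N(y),\qquad s(y)=\int_0^y\kappa(y')\,dy'.
$$
The asymptotics at $Q$ stated in~\cite{OP} forces $\kappa$ to be a nonzero constant. We extend the Baker-Akhiezer property, the uniqueness and the shift formula to {\em every} operator with constant $I$ for which $\kappa$ takes values in an open half-plane bounded by a line through $0$ (Theorems~\ref{direct}, \ref{inverse} and~\ref{shift}). Neither genericity nor finiteness of the genus is needed.

Next we prove a semi-discrete Novikov-Veselov theorem (Theorem~\ref{cyclic}). In a cyclic chain $I$ is constant, and if $\kappa\not\equiv0$ then the operators are of {\em finite type}: the curve has a compactification on which the Floquet solution is a Baker-Akhiezer function. For $\kappa\equiv0$ we exhibit cyclic chains of infinite genus.

Finally, for $\kappa\not\equiv0$, operators of finite type are dense among operators with constant $I$ and given $\kappa$ if and only if $s:\mathbb R\to\mathbb C$ is an injective immersion. In that case the operators generating {\em cyclic} chains are dense too (Theorem~\ref{density}).

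Several of our methods have a history. Line bundles with growth conditions on spectral curves of infinite genus were used by Schmidt~\cite{Sch}, following McKean and Trubowitz~\cite{MT}, for systems whose leading matrix has distinct eigenvalues. Recovery of a system with a nonsingular constant leading matrix from its monodromy is due to Malamud~\cite{Ma}. Our leading matrix is variable and has rank one. Density of finite-gap potentials is known for Hill and Dirac operators~\cite{MO,DM}, and the Dirac case essentially covers the density of finite type operators for $N=2$ and constant $\kappa$. The idea of closing distant gaps by a contraction is taken from that theory, see~\cite{DM}. Finding torsion points by means of the Betti map is also a known method, see Andr\'e, Corvaja and Zannier~\cite{ACZ}. A density theorem of a similar kind for constant mean curvature tori was proved by Carberry and Schmidt~\cite{CS}.

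We do not describe which data of infinite genus come from operators, and we prove uniqueness only under the half-plane condition. We do not study density for $\kappa\equiv0$. For non-constant $I$ we prove only that there are no cyclic chains.

\section{Laplace transformations of periodic operators}

In this section we recall the Laplace transformation and rewrite $L\psi=0$ as a system of ODEs which is linear in a spectral parameter.

The coefficients of~(\ref{gen}) are smooth and complex-valued, with periods $N\ge2$ in $n$ and $1$ in $y$, and $b_n,d_n$ vanish nowhere. Let $T\psi_n=\psi_{n+1}$ and $v_n=d_n/b_n$. Then
$$
L=b_n\bigl((\partial+A_n)(1+v_nT)+w_n\bigr),\qquad
w_n=\frac{a_n}{b_n}-\frac{c_n}{d_n}+(\log v_n)',
$$
where $A_n=a_n/b_n-w_n$. The $w_n$ are invariant under gauge transformations $L\mapsto h_nLg_n$. If they vanish nowhere, the Laplace transformation is
$$
\tilde L=w_n(1+v_nT)w_n^{-1}(\partial+A_n)+w_n .
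$$
It respects gauge equivalence \cite[Lemma~2]{OP}. We have $\tilde v_n=v_nw_n/w_{n+1}$ and $\tilde w_n=w_n+A_n-A_{n+1}+(\log\tilde v_n)'$, so
\begin{equation}\label{flux}
\tilde I=I,\qquad\tilde\kappa=\kappa-(\log I)'.
\end{equation}
A chain is {\em cyclic} of length $k\ge1$ if $L_0,\dots,L_k$ are defined and $L_k$ is gauge equivalent to $L_0$.

Suppose that $I$ is constant. A gauge transformation with $g_{n+1}/g_n=-b_n/d_n$ only rescales the Floquet multiplier in $n$, and brings $L$ to the periodic form
\begin{equation}\label{normal}
L=(\partial+c_n)(T-1)-w_n .
\end{equation}
Two such operators are gauge equivalent exactly when they have the same $w_n$ and their $c_n$ differ by a function independent of $n$. In this form the Laplace transformation reads
\begin{equation}\label{laplace}
\tilde\psi_n=\frac{\psi_{n+1}-\psi_n}{w_n},\quad
\tilde c_n=c_{n+1}+\frac{w_{n+1}'}{w_{n+1}},\quad
\tilde w_n=w_n+\tilde c_{n-1}-\tilde c_n .
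\end{equation}
Let $\cO_\kappa$ be the space of operators~(\ref{normal}) with a given $\kappa$, with the $C^\infty$ topology.

Put $\hat w_n=w_n+c_n-c_{n-1}$. We write $\hat w$ for the row $(\hat w_0,\dots,\hat w_{N-1})$, $\one$ for the column of ones and $\Id$ for the identity matrix.

\begin{Lemma}\label{ode}
Let $\rho=1+1/\lambda$. Solutions of $L\psi=0$ with $\psi_{n+N}=\rho\psi_n$ correspond to solutions of the system
\begin{equation}\label{system}
\psi_n'=-c_{n-1}\psi_n+\sum_{0\le j<n}\hat w_j\psi_j+\lambda\sum_{j=0}^{N-1}\hat w_j\psi_j,\qquad0\le n<N.
\end{equation}
Its matrix $\cA=\cA_0+\lambda\cA_1$ is lower triangular at $\lambda=0$ and upper triangular at $\lambda=-1$, and $\cA_1=\one\hat w$ has trace $\kappa$. Every periodic matrix $\cA_0+\lambda\one\hat w$ with these triangularity properties comes from an operator~(\ref{normal}).
\end{Lemma}

\noindent{\bf Proof.} For $\hat\psi_n=\psi_n'+c_{n-1}\psi_n$ the equation is $\hat\psi_{n+1}-\hat\psi_n=\hat w_n\psi_n$. Summing over a period gives $\hat\psi_0=\lambda\sum\hat w_j\psi_j$, and~(\ref{system}) follows. Conversely, triangularity determines the off-diagonal entries of $\cA_0$, and its diagonal defines the $c_n$. $\Box$

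\section{Spectral theory of periodic semi-discrete operators}

We first characterize the Floquet solution by its analytic properties and recover the operator from them. Then we single out the case of a compact spectral curve.

\subsection{Direct spectral problem}

Let $\Phi(y,\lambda)$ be the fundamental matrix of~(\ref{system}) with $\Phi(0,\lambda)=\Id$, and let $M(\lambda)=\Phi(1,\lambda)$. The matrices $\Phi^{\pm1}$ are entire of exponential type in $\lambda$. The {\em spectral curve} $\Gamma$ is defined by
$$
\chi(\lambda,\mu)=\det(\mu\Id-M(\lambda))=0 .
$$
It may be singular, reducible or non-reduced. If $\mu$ acts by $f\mapsto fM$, holomorphic rows $f(\lambda)$ become the sections of a sheaf $\cF$ on $\Gamma$.

From now on $\psi_n(y)$, $0\le n<N$, denotes the $n$-th row of $\Phi(y,\lambda)$, and $\psi_{n+N}=\rho\psi_n$. Then $L\psi=0$ and $\psi_n(y+1)=\psi_n(y)M$. Thus $\psi$ is a Floquet solution with values in $\cF$.

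Let $\cF_n^+$ be the module generated by the $\psi_j(y)$, $j\ge n$, over the holomorphic germs at $\lambda=-1$. Let $\cF^-_n$ be the module generated by the $\psi_j(y)$, $j\le n$, over the holomorphic germs at $\lambda=0$.

\begin{Lemma}\label{flags}
The modules $\cF_n^\pm$ are $M$-invariant and independent of $y$, and $\cF^\pm_{n+N}=\rho\cF^\pm_n$. For $0\le n<N$ they consist of the rows $\ell\,\Phi(y)$ with $\ell$ holomorphic and
$$
\ell_j(-1)=0\ \text{ for }j<n\quad(\cF_n^+),\qquad
\ell_j(0)=0\ \text{ for }j>n\quad(\cF_n^-).
$$
The quotients $\cF^+_{i-1}/\cF^+_i$ and $\cF^-_i/\cF^-_{i-1}$ are one-dimensional and are supported at the points
$$
P_i^+=\bigl(-1,e^{-\int_0^1(c_{i-1}+w_{i-1})dy}\bigr),\qquad
P_i^-=\bigl(0,e^{-\int_0^1c_{i-1}dy}\bigr).
$$
\end{Lemma}

\noindent{\bf Proof.} The description by $\ell$ holds because $\rho$ has a simple zero at $-1$ and a simple pole at $0$. It is independent of $y$ because $\Phi(y,-1)$ is upper triangular and $\Phi(y,0)$ is lower triangular. Comparing $y$ and $y+1$ gives the invariance. On the quotients $\mu$ acts by the diagonal entries of $M(-1)$ and $M(0)$. $\Box$

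To study $\lambda=\infty$, assume that for some real $\theta$
\begin{equation}\label{half}
\operatorname{Re}\bigl(e^{i\theta}\kappa(y)\bigr)>0\quad\text{for all }y .
\end{equation}
Fix a double sector $\cS=\{\pm\lambda:|\arg\lambda-\theta|\le\varepsilon\}$ so narrow that $|\operatorname{Re}\lambda\kappa(y)|\ge c|\lambda|$ in it, with $c>0$. The two complementary sectors have opening less than $\pi$. By the Phragm\'en-Lindel\"of theorem, an entire function of exponential type which is bounded in $\cS$ is constant.

\begin{Lemma}\label{asympt}
For large $\lambda\in\cS$ the matrix $M$ has a simple eigenvalue $e^{\lambda s(1)+O(1)}$, and its other eigenvalues stay in a compact subset of $\mathbb C^*$. The spectral projector of this eigenvalue is $\Pi=\cA_1(0)/\kappa(0)+O(1/\lambda)$, and $M(\Id-\Pi)$ has a limit $M_\infty$. For each $y$ the matrices
$$
e^{-\lambda s(y)}\Phi(y)\Pi,\quad e^{\lambda s(y)}\Pi\Phi(y)^{-1},\quad
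\Phi(y)(\Id-\Pi),\quad(\Id-\Pi)\Phi(y)^{-1}
$$
are bounded for large $\lambda\in\cS$.
\end{Lemma}

\noindent{\bf Proof.} Let $e_0,\dots,e_{N-1}$ be the standard basis. In the periodic basis $\one$, $\kappa e_j-\hat w_j\one$ $(1\le j<N)$ the system takes the form
\begin{equation}\label{block}
u'=zu+qv,\qquad v'=ru+Bv,\qquad z=\lambda\kappa+\gamma .
\end{equation}
Here $u\in\mathbb C$ and $v\in\mathbb C^{N-1}$, while $\gamma,q,r,B$ are periodic and independent of $\lambda$. Suppose that a column $\xi$ and a row $\eta$ satisfy
\begin{equation}\label{riccati}
\xi'=r+(B-z)\xi-\xi q\xi,\qquad\eta'=q+\eta(z-B)-\eta r\eta .
\end{equation}
Then the gauge matrix $\left(\begin{smallmatrix}1&\eta\\ \xi&\Id\end{smallmatrix}\right)$ splits~(\ref{block}) into
\begin{equation}\label{split}
u'=(z+q\xi)u,\qquad v'=(B+r\eta)v .
\end{equation}
For $\lambda\in\cS$ the operators $\partial\pm\lambda\kappa$ have inverses of norm at most $1/(c|\lambda|)$ on continuous periodic functions. The contraction principle therefore gives periodic solutions $\xi,\eta=O(1/\lambda)$ of~(\ref{riccati}). All the assertions now follow from~(\ref{split}). $\Box$

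\begin{Definition}
Let $H_n^k(y)$ be the space of rows $f(\lambda)$ such that
\begin{enumerate}
\item $f$ is holomorphic for $\lambda\ne0,-1$ and is $O(e^{C|\lambda|})$ at infinity for some $C$;
\item the germs of $f$ at $-1$ and $0$ lie in $\cF_n^+$ and $\cF^-_{n+k}$;
\item $f\Pi=O(\lambda^{-k}e^{\lambda s(y)})$ and $f(\Id-\Pi)=O(1)$ as $\lambda\to\infty$ in $\cS$.
\end{enumerate}
\end{Definition}

We denote by $Q$ the end of the sheet on which $\mu=e^{\lambda s(1)+O(1)}$. The last condition prescribes an exponential singularity and a zero of order $k$ at $Q$, and regularity at the other ends.

\begin{Theorem}\label{direct}
Let $\kappa$ satisfy~(\ref{half}). For every $L\in\cO_\kappa$ and all $n,y$, the space $H^0_n(y)$ is one-dimensional and is spanned by the Floquet solution $\psi_n(y)$.
\end{Theorem}

\noindent{\bf Proof.} Multiplying by a power of $\rho$, we may assume that $0\le n<N$. Lemmas~\ref{flags} and~\ref{asympt} show that $\psi_n(y)\in H^0_n(y)$. Let $f\in H_n^0(y)$. The row $\ell=f\Phi(y)^{-1}$ is entire by Lemma~\ref{flags}, and it has exponential type. It is bounded in $\cS$, since
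$$
\ell=(f\Pi)\,\Pi\Phi(y)^{-1}+f(\Id-\Pi)\,(\Id-\Pi)\Phi(y)^{-1}.
$$
Hence $\ell$ is constant. By Lemma~\ref{flags}, $\ell_j=0$ both for $j<n$ and for $j>n$. $\Box$

Suppose that $\Gamma$ is nonsingular and that $\psi_0(0)$ vanishes identically on no component. Then $\cF$ is a line bundle. Since $\psi_0(0)\in\cF_0^-$, its zero divisor is $P_1^-+\dots+P^-_{N-1}+\cD$ with $\cD$ effective, possibly infinite. For $n\ge0$ the normalized solution $\psi_n(y)/\psi_0(0)$ is a meromorphic function whose divisor is at least $\sum_{i=1}^n(P_i^+-P_i^-)-\cD$. This is the description given in~\cite{OP}.

\subsection{Inverse spectral problem}

Let $L,L^*\in\cO_\kappa$. An {\em isomorphism of their spectral data} is an entire, everywhere invertible matrix $G(\lambda)$ such that $M^*G=GM$ and $\cF_n^{*\pm}G=\cF_n^\pm$. The star marks objects belonging to $L^*$.

\begin{Theorem}\label{inverse}
Let $\kappa$ satisfy~(\ref{half}), and let $G$ be an isomorphism of spectral data. Then $L$ and $L^*$ are gauge equivalent in each of the following cases.

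1) $G$ has exponential type and is bounded in $\cS$.

2) $\psi_0^*(0)G=\psi_0(0)$, and every eigenvector of $M^*_\infty$ in $\ker\cA^*_1(0)$ has a nonzero $e_0$-component.
\end{Theorem}

The first case shows that $M$ determines $L$. The second shows that a nonsingular curve of any genus, the points $P_i^\pm$ and the divisor $\cD$ determine $L$, provided that no pole escapes to $\lambda=\infty$.

\noindent{\bf Proof.} We have $\Pi^*G=G\Pi$. In case~1), $G$ is constant, so $\psi_n^*(y)G\in H_n^0(y)$. Theorem~\ref{direct} gives $\psi^*_n(y)G=g_n(y)\psi_n(y)$ with smooth $g_n\ne0$. Thus $\cA^*=g\cA g^{-1}+g'g^{-1}$ for $g=\operatorname{diag}(g_n)$. The terms linear in $\lambda$ show that $g\one$ is proportional to $\one$. So $g$ is scalar, and the operators are gauge equivalent.

We reduce case~2) to case~1). Write $p=\psi_0(0)=(1,0,\dots,0)$. Let $W$ be the matrix with rows $p\Pi$ and $pM^j(\Id-\Pi)$, $0\le j\le N-2$. Then $W^*G=W$, and both $W$ and $W^*$ have limits in $\cS$.

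A vector killed by $\lim W^*$ lies in $\ker\cA_1^*(0)$, because $p\one\ne0$. By the Cayley-Hamilton theorem such vectors form an $M_\infty^*$-invariant subspace, on which $p$ vanishes. By hypothesis this subspace is zero. Hence $G$ is bounded in $\cS$, and $p$ is a cyclic row of $M^*$ for large $\lambda\in\cS$.

The equations $pM^{*j}G=pM^j$, $0\le j<N$, now express the entries of $G$ as quotients of entire functions of exponential type. By Lindel\"of's theorem, such a quotient has exponential type whenever it is entire. $\Box$

Some hypothesis on $\kappa$ is necessary. If all $c_n$ and $w_n$ are odd functions of $y$, then $\Phi(1-y)=\Phi(y)$, so $M\equiv\Id$ for all such operators.

\subsection{Operators of finite type}

Here $\kappa\not\equiv0$ is arbitrary.

\begin{Definition}
An operator $L\in\cO_\kappa$ is of finite type if there is a rank one projector $\Pi(y,\lambda)$, smooth and periodic in $y$ and holomorphic near $\lambda=\infty$, such that $\Pi'=[\cA,\Pi]$ and $\cA_1=\kappa\,\Pi(y,\infty)$.
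\end{Definition}

\begin{Lemma}\label{finite}
If $L$ is of finite type, then $e^{-\lambda s(y)}\Phi(y)\Pi(0,\lambda)$ and $\Phi(y)(\Id-\Pi(0,\lambda))$ are holomorphic at $\lambda=\infty$.
\end{Lemma}

\noindent{\bf Proof.} We have $\Phi(y)\Pi(0,\lambda)=\Pi(y,\lambda)\Phi(y)$. So the two matrices solve linear equations with the coefficients $(\cA-\lambda\kappa)\Pi$ and $\cA(\Id-\Pi)$. These coefficients and the initial values are holomorphic at infinity. $\Box$

Near infinity, $\Gamma$ is then the union of the sheet defined by $\Pi$ and the spectral curve of $M$ on $\ker\Pi$. We separate these two parts, add the point $Q$ to the first and extend the second over $\lambda=\infty$. The result is a compact curve $\bar\Gamma$. In particular, $L$ is algebro-geometric in the sense of~\cite{OP}. Under~(\ref{half}), $\Pi(0,\lambda)$ is the projector of Lemma~\ref{asympt}.

Rows holomorphic at infinity extend $\cF$ to $\bar\Gamma$, and the direct image of this sheaf on the $\lambda$-sphere is trivial of rank $N$. If $\bar\Gamma$ is nonsingular and connected of genus $g$, the Riemann-Roch theorem gives $\deg\cF=g+N-1$, that is, $\deg\cD=g$. We recover \cite[Theorem~2]{OP} with the exponent $\lambda s(y)$. An exponent $K\lambda y$ with $K\ne0$, as stated there, is possible only for $\kappa\equiv K$. Indeed, substitution in~(\ref{system}) makes $K$ an eigenvalue of $\cA_1(y)$.

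\section{Spectral properties of the Laplace transformations}

In this section we compute the action of the Laplace transformation on the spectral data and describe cyclic chains. By~(\ref{laplace}), the transformation acts on solutions of~(\ref{system}) by the matrix
$$
D(y,\lambda)=\operatorname{diag}(w_n)^{-1}(S-\Id),\qquad
\det D=\frac{(-1)^{N+1}}{\lambda w_0\cdots w_{N-1}},
$$
where $S(\psi_0,\dots,\psi_{N-1})=(\psi_1,\dots,\psi_{N-1},\rho\psi_0)$. At $\lambda=\infty$ the kernel of $D$ is $\mathbb C\one$, and its image is the hyperplane $\sum w_n\psi_n=0$.

\subsection{The shift of the spectral data}

Let $\psi_n^k(y)$ be the rows obtained from $\psi_n(y)$ by applying~(\ref{laplace}) $k$ times.

\begin{Theorem}\label{shift}
Let $\kappa$ satisfy~(\ref{half}), and let $L_0,\dots,L_k$ be any chain in $\cO_\kappa$. All its operators have the same spectral curve, and $\psi_n^k(y)$ spans the space $H_n^k(y)$ of $L_0$. At each step
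$$
\tilde\cF_n^+=\cF_n^+,\qquad\tilde\cF_n^-=\cF^-_{n+1},
$$
and the prescribed order of vanishing at $Q$ increases by one.
\end{Theorem}

For a nonsingular compact curve this says that $\tilde P_i^+=P_i^+$, $\tilde P_i^-=P^-_{i+1}$ and $\tilde\cD\sim\cD+P_1^--Q$, which is \cite[Theorem~6]{OP}.

\noindent{\bf Proof.} Let $D=D(0,\lambda)$. Then $\tilde M=DMD^{-1}$, so $\tilde\chi=\chi$ and $\tilde\Pi D=D\Pi$. We identify a row $\tilde f$ of $\tilde L$ with the row $f=\tilde fD$ of $L$. The equalities of modules follow from~(\ref{laplace}) and the identities
$$
(\rho-1)\psi_n=\sum_{j=n}^{n+N-1}w_j\tilde\psi_j,\qquad
(1-\rho^{-1})\psi_{n+1}=\sum_{j=n+1-N}^{n}w_j\tilde\psi_j .
$$
Since $D(0,\infty)\one=0$, we have $D\Pi=O(1/\lambda)$. Thus $E=D(\lambda\Pi+\Id-\Pi)$ is bounded for large $\lambda\in\cS$. Its determinant is a nonzero constant, so $E^{-1}$ is bounded as well. Moreover,
$$
f\Pi=\lambda^{-1}\tilde f\tilde\Pi E,\qquad f(\Id-\Pi)=\tilde f(\Id-\tilde\Pi)E .
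$$
Hence $\tilde f\mapsto f$ maps $\tilde H_n^j(y)$ isomorphically onto $H_n^{j+1}(y)$ for every $j$. It remains to iterate and to apply Theorem~\ref{direct} to $L_k$. $\Box$

\subsection{Cyclic chains}

\begin{Theorem}\label{cyclic}
Let a periodic operator~(\ref{gen}) generate a cyclic chain of length $k$. Then $I$ is constant. If $\kappa\not\equiv0$, the operator is of finite type. The component of $\bar\Gamma$ containing $Q$ has geometric genus at most
$$
\tfrac12\bigl((N-1)(k-1)+1-\gcd(N,k)\bigr),
$$
and $\mu$ is constant on every other component.
\end{Theorem}

\noindent{\bf Proof.} By~(\ref{flux}), $k(\log I)'=0$, so we may use the form~(\ref{normal}). For a suitable scalar function $g(y)$, the matrix $X=gD_{k-1}\cdots D_0$ takes solutions of~(\ref{system}) to solutions of the same system. Thus $X'=[\cA,X]$, and the spectrum of $X$ does not depend on $y$. Since $g'/g$ is periodic, $X(y+1)$ is a constant multiple of $X(y)$.

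Choose $y$ with $\kappa(y)\ne0$. Each $D_i(y,\infty)$ has kernel $\mathbb C\one$, and its image does not contain $\one$. The same is then true of $X(y,\infty)$. So $0$ is an algebraically simple eigenvalue of $X(y,\infty)$ for this $y$, and hence for all $y$.

For $\lambda$ near infinity let $\Pi(y,\lambda)$ be the spectral projector of $X$ for the eigenvalue $f$ of least modulus. It is periodic and holomorphic, and $\Pi'=[\cA,\Pi]$. Therefore $\Pi(y,\infty)$ commutes with $\cA_1$. Its image $\mathbb C\one$ contains that of $\cA_1$, so $\cA_1=\kappa\Pi(y,\infty)$. The operator is of finite type.

The matrix $X$ represents a difference operator involving only $1,T,\dots,T^k$. Hence a monomial $\rho^if^j$ of $\det(X-f\Id)$ satisfies $iN\le k(N-j)$. Let $Y$ be the irreducible algebraic curve of the branch $f$. A lattice translate of its Newton polygon lies in the triangle with vertices $(0,0)$, $(k,0)$, $(0,N)$. By Baker's theorem~\cite{Be}, the geometric genus of $Y$ is at most the number of interior lattice points of this polygon. Pick's formula for the triangle gives the stated number.

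The eigenline of $X(0,\lambda)$ is a rational function on $Y$. It is $M$-invariant near the chosen branch, and hence everywhere. So $Y$ covers the component through $Q$, and the genus bound follows. On any other component $\mu$ is holomorphic, hence constant. $\Box$

The hypothesis $\kappa\not\equiv0$ cannot be dropped. Let $N=2$ and let $f$ be a smooth real periodic function which is not analytic. Put
$$
v=\sinh f-f'/2,\qquad w_0=-w_1=e^f,\qquad c_0=-v,\qquad c_1=v+f'.
$$
By~(\ref{laplace}), the Laplace transformation sends $(w_0,c_0-c_1)$ to $(w_0+c_0-c_1,c_1-c_0)$. This map is an involution, and $\tilde w_0=e^{-f}\ne0$. So the chain is cyclic of length $2$.

For $\phi=\psi_1-\psi_0$ the system~(\ref{system}) becomes $(\partial+c_0)\phi=e^f\psi_0$, $(\partial+c_1)\psi_0=-\lambda e^{-f}\phi$. This is Hill's equation
$$
-\phi''+(v'+v^2)\phi=\lambda\phi .
$$
If its potential were analytic, then $v$ and $f$ would be analytic, as solutions of analytic ODEs. Real finite-gap potentials are analytic~\cite{IM}. Hence the spectral curve has infinite genus.

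\section{Density of cyclic chains}

In this section we construct finite-dimensional families of systems with compact spectral curves. We then find torsion points in these families and convert them into cyclic chains.

\subsection{Families of compact spectral curves}

Put $m=N-1$. Consider~(\ref{block}) in a complex variable $t$, with $z$ independent of $t$ and with a constant matrix $B=\operatorname{diag}(\beta_1,\dots,\beta_m)$ such that the $e^{\beta_j}$ are distinct. Let $z_{jl}=\beta_j+2\pi il$. There are $\delta>0$ and arbitrarily large $R$ such that $\bigl||z_{jl}|-R\bigr|\ge\delta$ for all $j,l$. We use only such $R$, and put $\cK=\{(j,l):|z_{jl}|<R\}$.

Expand $q_j,\eta_j$ in the functions $e^{2\pi ilt}$, and $r_j,\xi_j$ in the functions $e^{-2\pi ilt}$. Denote the coefficients by $q_{jl}$, and so on. Fix $h,C_0>0$. The norm $\|q\|=\sum e^{2\pi h|l|}|q_{jl}|$ is submultiplicative and dominates the supremum in the strip $|\operatorname{Im}t|<h$. Let $U_R$ be the convex domain of all $x=(q_{jl},r_{jl})_{(j,l)\in\cK}$ such that
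$$
\sum_{\cK}(1+|l|)e^{2\pi h|l|}(|q_{jl}|+|r_{jl}|)<C_0 .
$$

\begin{Lemma}\label{closing}
For large $R$, every $x\in U_R$ can be completed by coefficients with $(j,l)\notin\cK$ so that~(\ref{riccati}) has periodic solutions $\xi,\eta$ which are holomorphic for $|z|>R$ and vanish at $z=\infty$. Everything depends holomorphically on $x$. The norms of $\xi$, $\eta$ and of the added part of $q,r$ are $O(1/R)$, uniformly in $x$ and $z$. For fixed $R$ the added part is $O(|x|^3)$ as $x\to0$.
\end{Lemma}

\noindent{\bf Proof.} With $F=\xi q\xi$ and $\hat F=\eta r\eta$, equations~(\ref{riccati}) read
$$
(z-z_{jl})\xi_{jl}=r_{jl}-F_{jl}(z),\qquad
(z-z_{jl})\eta_{jl}=\hat F_{jl}(z)-q_{jl}.
$$
For $(j,l)\in\cK$ we divide by $z-z_{jl}$. For $(j,l)\notin\cK$ we require
$$
r_{jl}=F_{jl}(z_{jl}),\qquad\xi_{jl}=\frac{F_{jl}(z_{jl})-F_{jl}(z)}{z-z_{jl}},
$$
$$
q_{jl}=\hat F_{jl}(z_{jl}),\qquad\eta_{jl}=\frac{\hat F_{jl}(z)-\hat F_{jl}(z_{jl})}{z-z_{jl}} .
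$$
This is a fixed point problem for $\xi$, $\eta$ and the added coefficients. We take $\xi_{jl},\eta_{jl}$ continuous for $|z|\ge R$, holomorphic for $|z|>R$ and zero at infinity, and we use their suprema over $|z|\ge R$ in the norm.

By the maximum principle, each of the above operations on $F_{jl},\hat F_{jl}$ has norm at most $\max(1,2/\delta)$. For $(j,l)\in\cK$ and $|z|\ge R$ we have
$$
|z-z_{jl}|\ge\max(\delta,R-|z_{jl}|)\ge\frac{cR}{1+|l|},
$$
with $c>0$ independent of $R$. So the terms $r_{jl}/(z-z_{jl})$ and $q_{jl}/(z-z_{jl})$, $(j,l)\in\cK$, have total norm at most $C_1/R$, where $C_1=C_0/c$.

On the ball of radius $2C_1/R$ the remaining terms have norm $O(R^{-2})$ and Lipschitz constant $O(1/R)$. For large $R$ the map is therefore a contraction of this ball, uniformly in $x$. It is polynomial, so its fixed point is holomorphic in $x$. The fixed point vanishes at $x=0$, whence $F,\hat F=O(|x|^3)$. $\Box$

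By~(\ref{split}), for $|z|>R$ the monodromy splits into $\mu_0=e^{z+O(1/R)}$ and a block $e^B+O(1/R)$ which is holomorphic at infinity. For large $R$ this block has distinct holomorphic eigenvalues $\mu_1,\dots,\mu_m$. They differ from $\mu_0$ on the annulus $R<|z|<R+\delta/2$.

Thus the compactified curve $\Gamma_x$ is obtained from the part of $\{\chi=0\}$ over $|z|<R+\delta/2$ by attaching $N$ discs $\{|z|>R\}\cup\{\infty\}$. Denote their centers by $Q,Q_1,\dots,Q_m$. The curves $\Gamma_x$ form a proper flat holomorphic family over $U_R$.

\begin{Lemma}\label{torsion}
For large $R$ and for a dense set of $x\in U_R$, the curve $\Gamma_x$ is nonsingular and connected, and it carries a meromorphic function $\varphi$ with divisor $\nu(mQ-Q_1-\dots-Q_m)$ for some integer $\nu\ge1$.
\end{Lemma}

\noindent{\bf Proof.} {\em The curves near $x=0$.} The curve $\Gamma_0$ consists of the spheres $\Sigma_0=\{\mu=e^z\}$ and $\Sigma_j=\{\mu=e^{\beta_j}\}$. They meet at the nodes $(z_{jl},e^{\beta_j})$, $(j,l)\in\cK$. Let $K_j$ be the number of nodes on $\Sigma_j$, and let $K=\sum K_j$.

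By the Morse lemma with parameters, near each node $\chi=\zeta\omega-\tau_{jl}(x)$ in suitable coordinates, with $\Sigma_j=\{\omega=0\}$ at $x=0$. The first variation of $M$ at $x=0$ is off-diagonal. At $z=z_{jl}$ its entries $(0,j)$ and $(j,0)$ are $e^{\beta_j}q_{jl}$ and $e^{\beta_j}r_{jl}$. So $\chi$ has no term linear in $x$, and expanding the determinant at the node gives
\begin{equation}\label{node}
\tau_{jl}=C_jq_{jl}r_{jl}+O(|x|^3),\qquad
C_j=e^{2\beta_j}\prod_{i\ne j}(e^{\beta_j}-e^{\beta_i})\ne0 .
\end{equation}
For small $x$ with all $\tau_{jl}\ne0$, the curve is nonsingular and connected, of genus $g=K-m$. The singular curves of the family are parametrized by an analytic subset of $U_R$, which we have just seen to be proper. Its complement $U^\circ$ is open, dense and connected. All curves over $U^\circ$ are connected of genus $g$.

{\em The Betti map.} For $x\in U^\circ$ let $\Theta_x$ be the unique differential with purely imaginary periods whose only poles are simple, with residue $m$ at $Q$ and $-1$ at each $Q_j$. Its periods over a basis of cycles, divided by $2\pi i$, define locally a real-analytic map $\mathcal B:U^\circ\to\mathbb R^{2g}$. If $\mathcal B(x)$ is rational, then $\varphi=\exp(\nu\int\Theta_x)$ has the required divisor for a suitable $\nu$.

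The rank of $\mathcal B$ does not depend on the choice of cycles. It suffices to find one point of rank $2g$. Indeed, by analyticity and connectedness, $\mathcal B$ is then a submersion on a dense open set, and there the preimage of $\mathbb Q^{2g}$ is dense.

{\em Periods near $x=0$.} We use the standard computation for opening nodes, cf.~\cite[Chapter~III]{F}. Let $\mathfrak a_{jl}$ be the circle $|\zeta|=\varepsilon_0$ at the node $(j,l)$. For $l\ne0$ let $\mathfrak b_{jl}$ enter $\Sigma_j$ through the neck $(j,l)$ and leave it through the neck $(j,0)$. The cycles $\mathfrak a_{jl},\mathfrak b_{jl}$ with $l\ne0$ form a homology basis.

On every fiber near $x=0$, the dualizing sheaf twisted by $Q+\sum Q_j$ has a $K$-dimensional space of sections. By Grauert's theorem these spaces form a holomorphic vector bundle. The $K$ periods over the $\mathfrak a_{jl}$ trivialize it near $x=0$, since a section on $\Gamma_0$ is determined by its residues at the nodes. So there is a holomorphic family $\Omega_x$ with
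$$
\oint_{\mathfrak a_{jl}}\Omega_x=\frac{2\pi i}{K_j},\qquad(j,l)\in\cK .
$$
By the residue theorem, $\Omega_x$ has the same residues as $\Theta_x$.

In a neck, $\Omega_x=\sum_{a,b\ge0}f_{ab}(x)\zeta^a\omega^b\,d\zeta/\zeta$ with $\zeta\omega=\tau_{jl}$. Integrate from $\omega=\varepsilon_0$ to $\zeta=\varepsilon_0$. The terms with $a\ne b$ give a function holomorphic at $x=0$. Those with $a=b$ give $K_j^{-1}\log(\varepsilon_0^2/\tau_{jl})$. Therefore
$$
p_{jl}(x):=\oint_{\mathfrak b_{jl}}\Omega_x=-\frac1{K_j}\log\frac{\tau_{jl}(x)}{\tau_{j0}(x)}+(\text{a function holomorphic at }x=0).
$$
Take $r_{jl}=\epsilon$ and $q_{jl}=\epsilon e^{\vartheta_{jl}}$, where $\vartheta_{j0}=0$ and the other $\vartheta_{jl}$ range over $\mathbb C^g$. By~(\ref{node}), as $\epsilon\to0$,
$$
p_{jl}\longrightarrow-\vartheta_{jl}/K_j+\mathrm{const}
$$
locally uniformly in $\vartheta$. The limit is an affine isomorphism of $\mathbb C^g$. Hence there is $x_0\in U^\circ$ at which $p=0$ and $dp$ is surjective.

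Near $x_0$ write $\Theta_x=\Omega_x+\sum\alpha_i(x)\omega_i$, where the $\omega_i$ are the $\mathfrak a$-normalized holomorphic differentials. Let $\mathcal T$ be their matrix of $\mathfrak b$-periods. The periods of $\Omega_{x_0}$ are imaginary, so $\alpha(x_0)=0$. Up to an additive constant, $2\pi i\mathcal B=(\alpha,p+\mathcal T\alpha)$. At $x_0$ we have
$$
dp=d(p+\mathcal T\alpha)-\mathcal T\,d\alpha .
$$
Thus $dp$ factors through $d\mathcal B$. Since $dp$ has real rank $2g$, so does $d\mathcal B$. $\Box$

\subsection{Approximation by cyclic chains}

The next two lemmas concern periodic operators~(\ref{normal}) in the variable $t$ with $\kappa\equiv\sigma\ne0$.

\begin{Lemma}\label{return}
Let $L^*$ have entire coefficients, and let $M^*(0)$ and $M^*(-1)$ have simple eigenvalues. Let $V(t)$ be periodic, holomorphic and sufficiently small for $|\operatorname{Im}t|<h$. Then a periodic holomorphic gauge matrix, independent of $\lambda$, transforms $\cA^*+V$ into the matrix of an operator with the same $\kappa$. As $V\to0$, this operator tends to $L^*$ on narrower strips.
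\end{Lemma}

\noindent{\bf Proof.} At $\lambda=0$ and $\lambda=-1$ the unperturbed system preserves the two opposite coordinate flags. Since the multipliers are simple, the perturbed system preserves nearby periodic holomorphic flags, spanned by Floquet solutions. Intersecting these flags gives lines close to the coordinate axes.

Decompose $\one=\sum g_n(t)$ along these lines, and let $G$ be the matrix with columns $g_n$. It is periodic and close to $\Id$, and $G\one=\one$. In the new basis the system is lower triangular at $0$ and upper triangular at $-1$. Its leading matrix is $\one(\hat w^*G)$, of trace $\sigma$. Lemma~\ref{ode} applies. $\Box$

\begin{Lemma}\label{closed}
Let the coefficients of $L_0$ be holomorphic for $|\operatorname{Im}t|<h$. Suppose that a periodic holomorphic gauge matrix, independent of $\lambda$, transforms its system into the system of a point $x$ from Lemma~\ref{torsion}, where $z=\sigma\lambda+\gamma$ and $R>|\sigma|+|\gamma|$. Then all $L_k$, $k\ge0$, are defined as operators with meromorphic coefficients. For $k=\nu N$ we have $w_n^k=w_n^0$, and $c_n^k-c_n^0$ is independent of $n$.
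\end{Lemma}

\noindent{\bf Proof.} Suppose that $L_0,\dots,L_k$ are defined and $w_n^k\equiv0$ for some $n$. Take a horizontal line which avoids the poles of their coefficients and the zeros of all $w_j^i$ with $i<k$. Along this line $L_k$ has the same function $\chi$ as $L_0$. The nonzero row $\psi^k_{n+1}-\psi^k_n$ is annihilated by $\partial+c_n^k$. So it is a left eigenvector of the monodromy, with an eigenvalue independent of $\lambda$. This is impossible, because $\Gamma_x$ is irreducible and $\mu$ is not constant on it. By induction, all $L_k$ are defined.

Now choose a horizontal line on which the whole chain is regular, and translate it to the real axis. This changes neither $\Gamma_x$ nor the existence of $\xi$ and $\eta$.

We turn $\varphi$ into a matrix $F(\lambda)$. Over $|z|<R+\delta/2$ the function $\varphi$ is holomorphic on the nonsingular curve $\chi=0$. By Weierstrass division it is a polynomial in $\mu$ with holomorphic coefficients, and we substitute $M$ for $\mu$. For $|z|>R$ we put $F=\sum_{j=0}^m\varphi_j\Pi_j$. Here $\varphi_j$ is the value of $\varphi$ on the disc of $\mu_j$, and $\Pi_j$ is the corresponding projector, which is holomorphic at infinity. The two definitions agree on the annulus.

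The matrix $F$ is entire, invertible and of polynomial growth. It commutes with $M$ and preserves the modules $\cF_n^\pm$. The divisor of $\varphi$ shows that
$$
\lambda^{-\nu}F\Pi=O(\lambda^{-\nu N}),\qquad\lambda^{-\nu}F(\Id-\Pi)=O(1).
$$
Also $\lambda^{-\nu}\cF_n^-=\cF^-_{n+\nu N}$ and $\lambda^{-\nu}\cF_n^+=\cF_n^+$. Thus $\lambda^{-\nu}\psi_n(t)F$ is a nonzero element of $H_n^{\nu N}(t)$. Theorem~\ref{shift} gives
$$
\psi_n^{\nu N}(t)=g_n(t)\lambda^{-\nu}\psi_n(t)F .
$$
As in the proof of Theorem~\ref{inverse}, it follows that $L_{\nu N}$ and $L_0$ are gauge equivalent on the real axis. The resulting identities extend to the strip by analytic continuation. $\Box$

\begin{Theorem}\label{density}
Let $N\ge2$, and let $\kappa\not\equiv0$ be a smooth periodic function. The following conditions are equivalent.
\begin{enumerate}
\item The map $s:\mathbb R\to\mathbb C$ is an injective immersion.
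\item The operators of finite type are dense in $\cO_\kappa$.
\item The operators which generate a cyclic Laplace chain and have a nonsingular connected compactified spectral curve are dense in $\cO_\kappa$.
\end{enumerate}
If they fail, the operators of finite type are nowhere dense.
\end{Theorem}

In particular, the three conditions hold under~(\ref{half}).

\noindent{\bf Proof.} The third condition implies the second by Theorem~\ref{cyclic}.

Suppose that the first condition fails and that $L$ is of finite type. If $\kappa(y_0)=0$, then $\cA_1(y_0)=0$, so $\hat w_0(y_0)=0$. If $s(y_1)=s(y_2)$ with $y_1<y_2$, apply Lemma~\ref{finite} with the base point $y_1$. It shows that the entire matrix $\Phi(y_2)\Phi(y_1)^{-1}$ is holomorphic at infinity, hence constant. Comparing its diagonals at $\lambda=0$ and $\lambda=-1$ gives $\int_{y_1}^{y_2}\hat w_0\,dy\in2\pi i\mathbb Z$. Each of these two conditions on $L$ is closed. Each is destroyed by replacing $(w_0,w_1)$ by $(w_0+\epsilon,w_1-\epsilon)$ with small $\epsilon\ne0$. This proves the last assertion, and shows that the second condition implies the first.

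Assume now the first condition. Put $\sigma=s(1)\ne0$ and $t(y)=s(y)/\sigma$. An operator in the variable $t$ with coefficients $C_n,W_n$ and $\sum W_n=\sigma$ pulls back to the operator in $\cO_\kappa$ with
$$
c_n(y)=C_n(t(y))\,t'(y),\qquad w_n(y)=W_n(t(y))\,t'(y).
$$
By~(\ref{laplace}), pull-back commutes with the Laplace transformation up to gauge equivalence.

The curve $e^{2\pi it(y)}$ is a Jordan curve surrounding the origin. By Walsh's theorem \cite[Chapter~II]{W}, Laurent polynomials are uniformly dense in the continuous functions on such a curve. Approximating a high derivative with respect to $t$, discarding the small constant term and integrating, we obtain density in $C^\infty$ as well.

Hence it suffices to approximate the pull-back of an operator $L^*$ whose coefficients are trigonometric polynomials in $t$ and whose invariant is $\kappa\equiv\sigma$. After adding small constants to the $C_n$, we may assume that $M^*(0)$ and $M^*(-1)$ have simple eigenvalues. Fix $h>1+\max|\operatorname{Im}t(y)|$.

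Bring the system of $L^*$ to the form~(\ref{block}). Floquet's theorem, applied to the two diagonal blocks, makes $\gamma$ and $B$ constant. The gauge matrices used are periodic, entire and independent of $\lambda$, so $q$ and $r$ are entire. Perturb $B$ slightly so that $e^B$ has simple eigenvalues, and diagonalize it.

Choose $C_0$ larger than $\sum_{j,l}(1+|l|)e^{2\pi h|l|}(|q_{jl}|+|r_{jl}|)$. The truncations of $(q,r)$ to $\cK$ lie in $U_R$. By Lemma~\ref{closing} their completions tend to $(q,r)$ as $R\to\infty$. By Lemma~\ref{torsion} we may replace each truncation by an arbitrarily close point $x$ carrying a function $\varphi$. Lemma~\ref{return} then yields operators $L_0$, arbitrarily close to $L^*$ in a strip around $t(\mathbb R)$, to which Lemma~\ref{closed} applies.

The poles of the coefficients of all $L_k$ and the zeros of all $w_n^k$ form a countable set. For almost every small $\epsilon\in\mathbb C$ the curve $t(\mathbb R)+\epsilon$ avoids this set. Pull back along $t(y)+\epsilon$. We obtain a smooth cyclic chain in $\cO_\kappa$ with compactified spectral curve $\Gamma_x$, and its first operator is as close as we wish to the pull-back of $L^*$. $\Box$

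The Laplace transformation is continuous wherever it is defined. So, under the conditions of Theorem~\ref{density}, every finite chain in $\cO_\kappa$ is a $C^\infty$ limit of segments of cyclic chains. The corresponding solution $w_n^k(y)$ of the semi-discrete 2D Toda lattice is thus a limit of algebro-geometric solutions which are periodic in all three variables.

\begin{thebibliography}{99}

\bibitem{AS} V.~E.~Adler, S.~Ya.~Startsev, {\em Discrete analogues of the Liouville equation}, Theoret. and Math. Phys. {\bf 121} (1999), 1484--1495.

\bibitem{ACZ} Y.~Andr\'e, P.~Corvaja, U.~Zannier, {\em The Betti map associated to a section of an abelian scheme} (with an appendix by Z.~Gao), arXiv:1802.03204.

\bibitem{Be} P.~Beelen, {\em A generalization of Baker's theorem}, Finite Fields Appl. {\bf 15} (2009), 558--568.

\bibitem{CS} E.~Carberry, M.~U.~Schmidt, {\em The closure of spectral data for constant mean curvature tori in $S^3$}, arXiv:1202.4517.

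\bibitem{DM} P.~Djakov, B.~Mityagin, {\em Instability zones of periodic 1-dimensional Schr\"odinger and Dirac operators}, Russian Math. Surveys {\bf 61} (2006), 663--766.

\bibitem{F} J.~D.~Fay, {\em Theta functions on Riemann surfaces}, Lecture Notes in Math. {\bf 352}, Springer, 1973.

\bibitem{IM} A.~R.~Its, V.~B.~Matveev, {\em Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg-de Vries equation}, Theoret. and Math. Phys. {\bf 23} (1975), 343--355.

\bibitem{Ma} M.~M.~Malamud, {\em Unique determination of a system by a part of the monodromy matrix}, Funct. Anal. Appl. {\bf 49} (2015), 264--278.

\bibitem{MO} V.~A.~Marchenko, I.~V.~Ostrovskii, {\em A characterization of the spectrum of Hill's operator}, Math. USSR-Sb. {\bf 26} (1975), 493--554.

\bibitem{MT} H.~P.~McKean, E.~Trubowitz, {\em Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points}, Comm. Pure Appl. Math. {\bf 29} (1976), 143--226.

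\bibitem{NV} S.~P.~Novikov, A.~P.~Veselov, {\em Exactly solvable two-dimensional Schr\"odinger operators and Laplace transformations}, arXiv:math-ph/0003008.

\bibitem{OP} A.~A.~Oblomkov, A.~V.~Penskoi, {\em Laplace transformations and spectral theory of two-dimensional semi-discrete and discrete hyperbolic Schr\"odinger operators}, arXiv:math-ph/0311036.

\bibitem{Sch} M.~U.~Schmidt, {\em Integrable systems and Riemann surfaces of infinite genus}, arXiv:solv-int/9412006.

\bibitem{Sm} S.~V.~Smirnov, {\em Semidiscrete Toda lattices}, arXiv:1203.1764.

\bibitem{W} J.~L.~Walsh, {\em Interpolation and approximation by rational functions in the complex domain}, Amer. Math. Soc. Colloq. Publ. {\bf 20}, 1935.

\end{thebibliography}

\end{document}
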